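\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Book presentations of links.\\ Trading pages for arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Every link can be placed in an open book, and three pages always
suffice. We determine how many arcs it costs, in the worst case, to
reduce the number of pages. A link of arc index $n$ has a three-page
presentation with at most $4n\lceil\log_2n\rceil$ arcs, and almost
every knot of arc index at most $n$ needs on the order of $n\log n$
arcs. More generally, passing from $l$ pages to $k$ pages multiplies
the number of arcs by $O(\log l/\log k)$, and this is optimal for all
$3\leqslant k\leqslant l$. We deduce a lower bound for the three-page
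index of a connected sum which is within a logarithmic factor of
additivity.
\end{abstract}

\tableofcontents

\section*{Introduction}

A link is in a \emph{book presentation} if it consists of finitely
many arcs, each lying in a half-plane bounded by a fixed line. The
half-planes are called pages. Two extreme cases have been studied at
length.

If the number of pages is not restricted, the least possible number of
arcs is the \emph{arc index} $\alpha(L)$. Its theory was developed by
P.\,Cromwell~\cite{cromwell} and I.\,Dynnikov~\cite{dyn06}. In
particular, connected sums can be recognized without increasing the
number of arcs, and $\alpha-2$ is additive.

At the other extreme, only three pages are allowed.
Dynnikov~\cite{dyn99} showed that this is enough for every link, and
used it to encode links by words in a twelve-letter alphabet. The least
number of arcs, which is also the least length of a word, is the
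\emph{three-page index} $\alpha_3(L)$.

Clearly $\alpha(L)\leqslant\alpha_3(L)$, and one would like to know how
far apart these numbers can be. The general upper bounds for $\alpha_3$
that we know of start from a planar diagram and are linear in its
number of crossings; see the work of V.\,Kurlin and
C.\,Smithers~\cite{ks} and the recent paper of H.\,Yoo~\cite{yoo}. A
link of arc index $n$ can have crossing number of order $n^2$, so these
bounds give only $\alpha_3=O(\alpha^2)$. We are not aware of any
earlier proof that the ratio $\alpha_3/\alpha$ is unbounded.

For abstract graphs the corresponding question has been answered.
H.\,Enomoto and M.\,Miyauchi~\cite{em} embedded any graph in three
pages with logarithmically many arcs per edge, and lower bounds were
obtained in~\cite{emo}. V.\,Dujmovi\'c and D.\,Wood~\cite{dw} studied
the dependence on the number of pages. In those papers the graph may be
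embedded in space in any way at all. From that point of view every knot
is just a cycle, and two arcs suffice.

Let $\alpha_k(L)$ be the least number of arcs in a presentation of $L$
with at most $k$ pages. We prove the following.

\begin{theorem}\label{main}
There is a constant $c>0$ such that the following holds for all
integers $3\leqslant k\leqslant l$. Every link $L$ satisfies
\begin{equation}\label{upper}
\alpha_k(L)\leqslant9\,\frac{\log l}{\log k}\,\alpha_l(L),
\end{equation}
and some knot $K$ satisfies
\begin{equation}\label{lower}
\alpha_k(K)\geqslant c\,\frac{\log l}{\log k}\,\alpha_l(K).
\end{equation}
The largest three-page index of a knot, or of a link, of arc index at
most $n$ is of order $n\log n$.
\end{theorem}

Here is an informal account of the case $k=3$. Turn all the pages to
one side of the binding and look at them from above. The arcs then lie
in layers, one over another. One page is enough to carry the ends of
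all arcs of the upper half of the layers to a free part of the binding.
A second page does the same for the lower half, and the third page
turns the strands around. The two halves no longer cross, so they can
be treated separately in the same three pages. After $\log_2l$ rounds
nothing is left to do. Distributing pages along a tree in this way is
an idea from the graph-theoretic papers cited above. It preserves the
link type because we always divide the layers into consecutive groups.

The lower bound is a counting argument, as it is for graphs. There are
only exponentially many three-page presentations of a given size, so we
need $n^{cn}$ different knots of arc index at most $n$. Exponentially
many are provided in~\cite{ehln}, which is not enough. We store a
permutation in the satellite structure of a knot and show how to read
it back.

The theorem determines the order of growth only. We have not found the
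optimal constants, and the proof does not single out a particular knot
satisfying~(\ref{lower}).

\section{Preliminaries}

\subsection{Definition of book presentations}

Write $S^3=\mathbb R^3\cup\{\infty\}$. The \emph{binding} is the
$x$-axis, and a \emph{page} is an open half-plane bounded by it. Pages
are parametrized by an angle $\theta$.

A \emph{book presentation} is a link in $\mathbb R^3$ that meets the
binding in finitely many points, called \emph{vertices}, and is cut by
them into arcs each of which lies in a page. The two arcs at a vertex
must lie in different pages. The number of vertices equals the number
of arcs. The link type depends only on the order of the vertices, the
cyclic order of the pages, and the list of pairs of vertices joined in
each page.

Arcs that share a page can be moved into different pages by small
rotations. Hence $\min_k\alpha_k(L)$ is the usual arc index, and
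\begin{equation}\label{stable}
\alpha_l(L)=\alpha(L)\qquad\text{for }l\geqslant\alpha(L).
\end{equation}

The standard construction of a book presentation
(see~\cite{cromwell,dyn06}) also applies to tangles.

\begin{lemma}\label{local}
Let $Z$ be a compact solid cylinder whose axis lies in the binding, and
let $T\subset Z$ be a tangle with endpoints on the lateral surface of
$Z$. Then $T$ is isotopic relative to $\partial Z$ to a finite union of
arcs lying in pages and meeting at points of the binding.
\end{lemma}

\begin{proof}
Move $T$ off the binding and project it radially to the lateral
surface. Deform the diagram so that it consists of segments running in
the $x$- and $\theta$-directions. We can arrange that the
$\theta$-segments have different $x$-coordinates and avoid the
endpoints, and that at each crossing the strand nearer to the binding
runs in the $\theta$-direction. Nothing then separates a
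$\theta$-segment from the binding, and we contract it radially to a
vertex.
\end{proof}

\subsection{Layered tangles}

Consider a tangle diagram in a disk $\Delta$ that has no closed
components and whose strands carry integer labels. We call it
\emph{layered} if every strand is a simple arc, strands with equal
labels are disjoint, and at each crossing the strand with the greater
label passes over.

\begin{lemma}\label{layered}
Two layered diagrams whose strands have the same endpoints and the same
labels represent the same tangle.
\end{lemma}

\begin{proof}
Assign distinct heights to the strands, compatible with the order of
the labels and the same for both diagrams. Lift each strand to the
horizontal disk in $\Delta\times\mathbb R$ at its height, and join it
to its endpoints by vertical segments in
$\partial\Delta\times\mathbb R$. Two simple proper arcs in a disk with
the same endpoints are isotopic relative to the boundary. These
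isotopies take place at different heights and do not interfere.
\end{proof}

\subsection{The number of presentations}

\begin{lemma}\label{few}
At most $(2k^2)^N$ link types satisfy $\alpha_k\leqslant N$.
\end{lemma}

\begin{proof}
For each vertex, record the two pages containing its arcs, and whether
each of these arcs goes to the left or to the right. There are
$q=2k(k-1)$ possible records. The arcs in a page are disjoint, so the
sequence of records determines them, just as a sequence of brackets
determines its matching. It remains to note that
$q+q^2+\dots+q^N\leqslant(q+1)^N\leqslant(2k^2)^N$.
\end{proof}

For $k=3$ these records are the twelve letters of~\cite{dyn99}.

\subsection{Tying and untying}\label{tying}

Let $K$ be a knot, and let $\eta$ be an unknotted circle disjoint from
$K$. Remove a thin neighbourhood of $\eta$ and glue in the exterior $X$
of the figure-eight knot, interchanging meridians and longitudes. The
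resulting manifold is again $S^3$, and $K$ becomes a satellite knot. We
call this \emph{tying along $\eta$}. It changes $K$ only in a
neighbourhood of a disk bounded by $\eta$.

The inverse operation, \emph{untying $X$}, replaces $X$ by a solid
torus whose meridian is the essential simple curve in $\partial X$ that
is null-homologous in $X$. The core of this solid torus is $\eta$. The
\emph{winding number} of $X$ is the non-negative generator of the image
of $H_1(X)$ in the first homology of the knot complement. It equals
$|\operatorname{lk}(K,\eta)|$.

We shall use two known facts.

\begin{enumerate}
\item[(A)] The Jaco--Shalen--Johannson (JSJ) decomposition of a knot
exterior is unique up to isotopy. Pairwise disjoint figure-eight
exteriors contained in it, whose boundaries are incompressible and not
boundary-parallel, are simultaneously isotopic to distinct pieces of
this decomposition. This uses the hyperbolicity of the figure-eight
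knot; see~\cite{js,joh}, and~\cite{budney} for the case of knots.

\item[(B)] Put $\Lambda=\mathbb Q[t^{\pm1}]$. The rational Alexander
module of a satellite with winding number $w\ne0$ is the direct sum of
the module of the pattern knot and the module obtained from that of the
companion by substituting $t^w$ for $t$ in a presentation~\cite{lm}.
Thus tying with winding number two adds a summand
$\Lambda/(t^4-3t^2+1)$.
\end{enumerate}

Denote by $\mathcal X(K)$ the set of JSJ pieces of the exterior of $K$
that are figure-eight exteriors of winding number two.

\begin{lemma}\label{pieces}
We have $|\mathcal X(K)|\leqslant\alpha(K)$.
\end{lemma}

\begin{proof}
Let $r=|\mathcal X(K)|$, and untie the $r$ pieces one at a time. Each
step replaces a homology solid torus by a solid torus with the same
null-homologous boundary curve, so it preserves the winding numbers of
the other pieces. By~(B), the Alexander module of $K$ has a summand
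$(\Lambda/(t^4-3t^2+1))^r$. It therefore needs at least $r$ generators.

On the other hand, a book presentation with $n$ arcs gives a
rectangular diagram with $n$ vertical edges, in which every
overcrossing lies on a vertical edge and every undercrossing on a
horizontal one~\cite{cromwell}. So the knot group is generated by $n$
meridians, and the Alexander module by at most $n$ elements.
\end{proof}

\section{Proof of the main result}

Theorem~\ref{main} follows from two propositions.

\begin{prop}\label{reduce}
Let $k\geqslant3$ and $l\geqslant2$. A link that has an $l$-page
presentation with $n$ arcs has a $k$-page presentation with at most
$$\bigl(4\lceil\log_{k-1}l\rceil-2\bigr)\,n$$
arcs.
\end{prop}

\begin{prop}\label{many}
There are constants $c_1>0$ and $n_0$ such that, for every
$n\geqslant n_0$, at least $n^{c_1n}$ knot types have arc index at
most~$n$.
\end{prop}

The argument has four steps.

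\begin{enumerate}
\item We describe an isotopy that divides the number of layers by $k-1$
at the cost of $4n$ new vertices. This proves
Proposition~\ref{reduce}.
\item To each permutation $\pi$ of $m$ elements we assign a knot
$K_\pi$ of arc index $O(m)$.
\item We recover $\pi$ from the type of $K_\pi$ and a four-colouring of
$\mathcal X(K_\pi)$. This proves Proposition~\ref{many}.
\item We compare Proposition~\ref{many} with Lemma~\ref{few}.
\end{enumerate}

\subsection{Separating the layers}

Put $d=k-1$. A \emph{semicircle diagram} is a link diagram in the
$xy$-plane of the following kind:
\begin{itemize}
\item it meets the $x$-axis in finitely many vertices, each of which is
an endpoint of one upper and one lower semicircle;
\item the lower semicircles are pairwise disjoint;
\item the upper semicircles carry positive integer labels; two of them
that cross have different labels, and the one with the greater label
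passes over.
\end{itemize}

A \emph{block} is an interval $J$ of the axis such that every upper
semicircle with one endpoint in $J$ has both endpoints in $J$. The
upper semicircles of a block cross no others, so we may shift all their
labels by a constant without changing the link.

We say that a semicircle diagram has \emph{depth} $h$ if a family of
disjoint blocks has been chosen such that all labels in these blocks
are at most $d^h$, and all other labels are at most $d$. The upper
semicircles in the chosen blocks are called \emph{active}.

A diagram of depth one gives a $k$-page presentation with the same
vertices. Indeed, lift the upper semicircles labelled $j$ to the page
$\{z=jy,\ y>0\}$, for $j=1,\dots,d$, and leave the lower semicircles in
the page $\{z=0,\ y<0\}$.

\begin{lemma}\label{step}
Suppose that a link has a diagram of depth $h\geqslant2$ with $v$
vertices and $n$ active semicircles. Then it has a diagram of depth
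$h-1$ with $v+4n$ vertices and $n$ active semicircles.
\end{lemma}

\begin{proof}
We treat the chosen blocks one at a time. Let $J$ be one of them. We
may assume that its endpoints are not vertices. Take an interval $G$
adjacent to $J$ on the right that contains no vertices and meets no
other chosen block. Inside $G$ choose disjoint intervals
$$J_1',\ J_1'',\ J_2',\ J_2'',\ \dots,\ J_d',\ J_d'',$$
in this order from left to right.

Divide the labels $1,\dots,d^h$ into $d$ groups, the $g$th of which is
$$\{(g-1)d^{h-1}+1,\dots,gd^{h-1}\}.$$
Fix $g$, and let $p_1<\dots<p_s$ be the endpoints of the upper
semicircles of $J$ whose labels belong to the $g$th group. Choose new
vertices
$$p_s'<\dots<p_1'\quad\text{in }J_g',\qquad
p_1''<\dots<p_s''\quad\text{in }J_g''.$$
Replace each semicircle $p_ip_j$ of this group by the path
\begin{equation}\label{path}
p_i,\ p_i',\ p_i'',\ p_j'',\ p_j',\ p_j
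\end{equation}
consisting of five semicircles, alternately upper and lower. The first
and the last receive the label $g$. The middle one, $p_i''p_j''$,
receives the old label minus $(g-1)d^{h-1}$. Do this for every $g$, and
replace $J$ in the family of chosen blocks by $J_1'',\dots,J_d''$.

For fixed $g$, the upper semicircles $p_ip_i'$ are nested, and so are
the lower semicircles $p_i'p_i''$. Lower semicircles of different
groups lie under disjoint intervals. Hence the new paths have crossings
of two kinds only:
\begin{enumerate}
\item between semicircles $p_ip_i'$ that belong to different groups;
\item between middle semicircles of one group, exactly when the
original semicircles crossed.
\end{enumerate}
In the second case the path with the greater original label passes
over. The same holds in the first case, because the groups are
consecutive intervals of labels. Thus the paths~(\ref{path}), each
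marked with its original label, are simple and form a layered diagram.

Let $\Delta$ be the union of the upper half-disk with diameter
$J\cup G$ and the lower half-disk with diameter $G$. This is a disk
with $J$ in its boundary. It contains both the old semicircles and the
new paths. The rest of the diagram avoids its interior, since no other
upper semicircle ends in $J\cup G$ and no old lower semicircle ends in
$G$. By Lemma~\ref{layered}, the link type is unchanged.

Each active semicircle has produced four new vertices and one new
active semicircle, whose label is at most $d^{h-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce}]
Keeping their cyclic order, move the given pages to the half-planes
$\{z=jy,\ y>0\}$, $j=1,\dots,l$. We may assume that each arc projects
to a semicircle in the $xy$-plane, and we label it by the number of its
page. Split each vertex into two nearby points, one for each incident
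arc, without creating a crossing. Join these points by a small lower
semicircle.

We obtain a semicircle diagram of the same link with $2n$ vertices.
Taking a single block that contains all of them, we regard it as a
diagram of depth $h=\lceil\log_dl\rceil$ with $n$ active semicircles.
After $h-1$ applications of Lemma~\ref{step}, the depth is one and the
number of vertices is $2n+4n(h-1)=(4h-2)n$.
\end{proof}

\subsection{Knots associated with permutations}

Let $U$ be the unknot formed by the binding and the point $\infty$.
Choose points
$$p_1<\dots<p_m<q_1<\dots<q_m$$
on the binding. For a permutation $\pi$ of $\{1,\dots,m\}$ we draw $3m$
arcs, called \emph{chords}. They have distinct endpoints on the binding
and lie in distinct pages, whose order does not matter:
\begin{itemize}
\item the chord $a_i$ joins $p_i$ to $q_{\pi(i)}$;
\item the chord $b_j$ joins a point slightly before $p_1$ to a point
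slightly after $p_j$;
\item the chord $c_j$ joins a point slightly before $q_1$ to a point
slightly after $q_j$.
\end{itemize}
Two chords \emph{interleave} if their endpoints alternate on $U$. By
construction,
\begin{equation}\label{inter}
\begin{aligned}
a_i\text{ and }b_j\text{ interleave}&\iff j\geqslant i,\\
a_i\text{ and }c_j\text{ interleave}&\iff j\geqslant\pi(i).
\end{aligned}
\end{equation}

For each chord $e$, take a narrow disk $D_e$ that contains $e$ in its
interior and meets $U$ only at the two endpoints of $e$, transversely.
Adding a half-twist along $e$ if necessary, we make the two
intersections have the same sign. The disks are pairwise disjoint, and
the circle $\eta_e=\partial D_e$ has linking number $\pm2$ with $U$. We
use the same model of $D_e$ near every chord.

Let $K_\pi$ be the knot obtained from $U$ by tying along all the
circles $\eta_e$, and let $X_e$ be the figure-eight exterior glued in
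at $\eta_e$.

\begin{lemma}\label{size}
There is an absolute constant $c_0$ such that
$\alpha(K_\pi)\leqslant c_0m$.
\end{lemma}

\begin{proof}
Thicken each chord to a narrow band in its page. The band meets $U$ in
two short intervals. Remove these intervals from $U$ and add the long
sides of the bands. Then push the $6m$ remaining arcs of $U$ into one
further page. This gives a book presentation $L$ with $12m$ arcs.

Up to the last push, both $L$ and $K_\pi$ coincide with $U$ outside
small ball neighbourhoods of the chords. Each such ball is a product
$D^2\times[0,1]$ along the band, in which $L$ consists of two product
arcs. The tangle formed by $K_\pi$ in this ball can be compressed along
the interval factor towards one end, leaving two product arcs behind.

Consequently, $K_\pi$ is obtained from $L$ by replacing a two-strand
tangle in a small cylinder about one end of each band. Only two pages
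of $L$ meet that cylinder, namely the page of the band and the further
page. So the replacement is the same for all chords, all $m$ and all
$\pi$, up to a homeomorphism taking pages to pages. By
Lemma~\ref{local}, it adds a fixed number of arcs.
\end{proof}

\subsection{Recovering the permutation}

The double cover of $S^3$ branched along $U$ is again $S^3$. Since
$\operatorname{lk}(U,\eta_e)$ is even, each $\eta_e$ has two lifts.

\begin{lemma}\label{linking}
Let $e\ne f$ be chords. A lift of $\eta_e$ and a lift of $\eta_f$ have
odd linking number if and only if $e$ and $f$ interleave.
\end{lemma}

\begin{proof}
The preimage $\tilde e$ of $e$ is a circle. The preimage of $D_e$ is
the double cover of a disk branched at two points, that is, an annulus
with core $\tilde e$. The annuli of different chords are disjoint. So
the linking number in question is
$\pm\operatorname{lk}(\tilde e,\tilde f)$.

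The cover is an open book whose binding is the preimage of $U$. The
circle $\tilde e$ consists of two copies of $e$ in opposite pages. In
the union of these pages and the binding, it bounds a disk that meets
the binding in the interval between the endpoints of $e$. The circle
$\tilde f$ lies in another pair of opposite pages. It therefore meets
this disk exactly at those endpoints of $f$ that lie in the interval,
and passes through it at each of them. The number of such endpoints is
odd precisely when the chords interleave.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{many}]
The knot $K_\pi$ has winding number two in the solid torus
complementary to $X_e$. Hence $\partial X_e$ is incompressible and not
boundary-parallel in the exterior of $K_\pi$. By~(A), the $X_e$ are
distinct elements of $\mathcal X(K_\pi)$. Colour each of them $a$, $b$
or $c$, according to the name of the chord $e$. Give a fourth colour to
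any other elements of $\mathcal X(K_\pi)$.

We claim that the knot type together with this colouring determines
$\pi$. The JSJ decomposition is unique up to isotopy, and untying
involves no choices. So untying the pieces of the first three colours
recovers the link $U\cup\bigcup_e\eta_e$, with $U$ distinguished and
the other components coloured. By Lemma~\ref{linking}, this link
determines which chords interleave. For each chord of colour $a$, count
the chords of colour $b$ and of colour $c$ that interleave with it.
By~(\ref{inter}), we obtain the set of pairs
$$\bigl\{(m+1-i,\ m+1-\pi(i))\ :\ 1\leqslant i\leqslant m\bigr\},$$
which determines $\pi$.

By Lemmas~\ref{pieces} and~\ref{size}, the set $\mathcal X(K_\pi)$ has
at most $4^{c_0m}$ colourings. Therefore the knots $K_\pi$ represent at
least
$$\frac{m!}{4^{c_0m}}$$
different types. Take $m=\lfloor n/c_0\rfloor$. All these knots have
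arc index at most $n$, and for large $n$ their number exceeds
$n^{n/(2c_0)}$.
\end{proof}

\subsection{Comparing the two counts}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k\geqslant3$ we have $\log k/\log(k-1)\leqslant\log_23<1.6$. Since
$l\geqslant k$,
$$4\lceil\log_{k-1}l\rceil-2\leqslant4\log_{k-1}l+2
\leqslant9\,\frac{\log l}{\log k}.$$
So Proposition~\ref{reduce} gives~(\ref{upper}). With $k=3$ and
$l=\alpha(L)$ it gives
\begin{equation}\label{three}
\alpha_3(L)\leqslant4\,\alpha(L)\lceil\log_2\alpha(L)\rceil.
\end{equation}

Now let $l\geqslant n_0$. Among the knots of arc index at most $l$,
choose one, $K$, for which $N=\alpha_k(K)$ is largest.
Proposition~\ref{many} and Lemma~\ref{few} give
$l^{c_1l}\leqslant(2k^2)^N\leqslant k^{3N}$, whence
\begin{equation}\label{big}
\alpha_k(K)\geqslant\frac{c_1}3\,\frac{\log l}{\log k}\,l.
\end{equation}
By~(\ref{stable}), $\alpha_l(K)\leqslant l$, and~(\ref{lower}) follows.
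For $l<n_0$, inequality~(\ref{lower}) holds for every knot once $c$ is
small enough, because $\alpha_k\geqslant\alpha_l$.

The last assertion of the theorem follows from~(\ref{three}) and
from~(\ref{big}) with $k=3$ and $l=n$.
\end{proof}

\section{Applications}

\subsection{The three-page index of a typical knot}

The logarithmic factor is needed for almost all knots.

\begin{coro}
There is a constant $c_2>0$ with the following property. For all large
$n$, among the knot types of arc index at most $n$, the proportion of
those that fail to satisfy
$$c_2\,n\log n\leqslant\alpha_3(K)\leqslant4n\lceil\log_2n\rceil$$
is at most $n^{-c_1n/2}$.
\end{coro}

\begin{proof}
The upper bound always holds, by~(\ref{three}). Put
$c_2=c_1/(2\log18)$. By Lemma~\ref{few}, at most
$18^{c_2n\log n}=n^{c_1n/2}$ knot types violate the lower bound. By
Proposition~\ref{many}, there are at least $n^{c_1n}$ types in all.
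\end{proof}

\begin{rem}
The same count applies to any way of naming knots by words in a fixed
finite alphabet. So, for knots of bounded arc index, the three-page
encoding of~\cite{dyn99} has the least possible worst-case length, up
to a constant factor.
\end{rem}

\subsection{Connected sums}

For non-trivial knots $K_1,\dots,K_r$ one has
\begin{equation}\label{add}
\alpha(K_1\#\dots\#K_r)-2=\sum_{i=1}^r\bigl(\alpha(K_i)-2\bigr).
\end{equation}
This is Cromwell's theorem~\cite{cromwell}, whose proof by
simplification of a foliated factorizing sphere was completed by
Dynnikov~\cite{dyn06}. That simplification does not preserve a bound on
the number of pages. Proposition~\ref{reduce} allows us to restore the
bound afterwards at a small cost.

\begin{coro}
For non-trivial knots $K_1,\dots,K_r$ we have
$$\alpha_3(K_1\#\dots\#K_r)\geqslant\frac3{20}\sum_{i=1}^r
\frac{\alpha_3(K_i)}{\lceil\log_2\alpha_3(K_i)\rceil}.$$
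\end{coro}

\begin{proof}
A non-trivial knot has arc index at least five. By~(\ref{add}),
$$\alpha_3(K_1\#\dots\#K_r)\geqslant\alpha(K_1\#\dots\#K_r)
\geqslant\frac35\sum_{i=1}^r\alpha(K_i).$$
By~(\ref{three}) and the inequality $\alpha\leqslant\alpha_3$, we have
$\alpha_3(K_i)\leqslant4\alpha(K_i)\lceil\log_2\alpha_3(K_i)\rceil$.
\end{proof}

\begin{rem}
We do not know whether the logarithm can be removed from this
corollary, or whether the three-page index is additive up to a
constant. Theorem~\ref{main} shows that a comparison of $\alpha_3$ with
the arc index alone cannot decide this.
\end{rem}

\end{document}
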